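# Fractal shadow of a non-Kerr rotating compact object with arbitrarily small quadrupole deviation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study analytically the shadow of the rotating Manko–Novikov spacetime with quadrupole-deviation parameter $q$. Its chaotic structure has been known from ray tracing at selected finite values of $q$. We prove that this structure has no threshold. For every spin $0<|S|<M^2$, every observer inclination and all sufficiently small $q\neq0$ of either sign, the edge of the shadow has Hausdorff dimension at least $1+c/\ln^2|q|$, with $c>0$. The photon motion contains a topological horseshoe and has no analytic Carter-like constant. The fractal structure appears inside the Kerr shadow, along the lensed images of the equator of the horizon, and an observer on the axis sees infinitely many concentric bright rings. For an equatorial observer we also prove that a bright gap opens along the equatorial line for every $q\neq0$, small or not. This includes $q>0$, where ray tracing had shown a joined shadow.

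## I. Introduction

Gravitational-wave detections [1] and horizon-scale images [2] allow us to test whether astrophysical black holes have the Kerr geometry, as the no-hair theorem predicts. Such tests need comparison metrics whose optical properties are understood, especially when the deviation from Kerr is small.

A standard example is the Manko–Novikov vacuum solution [3]. We consider the subfamily that differs from Kerr through one quadrupole parameter $q$ [4]. Its horizon is singular at the equator, and it can contain closed timelike curves. Chaotic orbits of massive particles have been found in it numerically [4–6]. Non-integrability has been proved for a different, static vacuum solution, the Zipoy–Voorhees metric with $\delta=2$ [7], but that result does not describe a shadow.

The shadow of the Manko–Novikov object was computed by Wang, Chen and Jing [8] by backward ray tracing, for values with $|q|\ge0.5$. They found self-similar patterns, concentric bright rings for an observer on the axis, and a main shadow that is split at the equator for $q<0$ and joined for $q>0$. Later ray-tracing studies treated an octupole deformation [9] and the Hartle–Thorne metric [10,11]. In the recent work of Berens et al. [11], fractal structure near a generic bound orbit becomes visible only at a large deformation. Symbolic dynamics and Cantor-like shadows are known for two Majumdar–Papapetrou black holes [12,13], while separable deformations of Kerr have critical curves that can be found analytically [14]. To our knowledge, it has not been proved that the Manko–Novikov shadow is fractal for any $q$. Computations at finite resolution cannot decide whether it remains fractal as $q\to0$.

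In this paper we prove that it does, and we bound its dimension from below. A small region near the singular equator acts as a strongly dispersing mirror, and the photon shell sends part of the reflected light back to that mirror. The argument uses Ważewski's shooting principle [15] and topological horseshoes, in the form of stretching along paths [16,17]. The idea of joining orbits of an integrable system at a small scatterer comes from the near-collision chains of Bolotin and MacKay [18].

In Sec. II we reduce the photon equations to motion in an explicit planar potential. In Sec. III we prove the existence of the equatorial gap (Theorem 1) and construct the horseshoe (Theorem 2). In Sec. IV we bound the dimension of the edge of the shadow (Theorem 3). Section V is a summary.

## II. Manko–Novikov spacetime and null geodesics

Let $M$ be the mass and $S$ the spin, with $a=S/M$ and $0<|a|<M$. The quadrupole moment is $-S^2/M-qM^3$. Put

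$$k=\sqrt{M^2-a^2},\qquad \alpha=\frac{k-M}{a},\qquad \beta=\frac{qM^3}{k^3},\qquad N=\frac{k}{1-\alpha^2},\tag{1}$$

so that $0<|\alpha|<1$ and $a=-2N\alpha$. With $x=(r-M)/k$, $y=\cos\theta$, $X=x^2-1$ and $Y=1-y^2$, the metric is [3,4,8]

$$ds^2=-f(dt-\omega\, d\phi)^2+\frac{k^2e^{2\gamma}}{f}(x^2-y^2)\Big(\frac{dx^2}{X}+\frac{dy^2}{Y}\Big)+\frac{k^2XY}{f}d\phi^2,\tag{2}$$

where

$$f=e^{2\psi}\frac AB,\qquad \omega=2a+2ke^{-2\psi}\frac CA,\qquad e^{2\gamma}=\frac{e^{2\Gamma+4\sigma}A}{(1-\alpha^2)^2(x^2-y^2)},\tag{3}$$

$$\begin{aligned}A&=Xm^2-Yn^2,\\ B&=[(x+1)+(x-1)\mathsf{ab}]^2+[(1+y)\mathsf a+(1-y)\mathsf b]^2,\\ C&=Xm[n-y(\mathsf a+\mathsf b)]+Yn[m+x(1-\mathsf{ab})].\end{aligned}\tag{4}$$

Here $m=1+\mathsf{ab}$, $n=\mathsf b-\mathsf a$, $\mathsf a=-\alpha e^{-2\sigma-2\tau}$ and $\mathsf b=\alpha e^{-2\sigma+2\tau}$. With $R=\sqrt{x^2+y^2-1}$ and the Legendre polynomials $P_j$ evaluated at $xy/R$,

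$$\begin{aligned}\psi&=\frac{\beta P_2}{R^3},&\sigma&=\beta\Big(-1+\frac xR-\frac{yP_1}{R^2}+\frac{xP_2}{R^3}\Big),\\ \Gamma&=\frac{3\beta^2}{2R^6}(P_3^2-P_2^2),\qquad&\tau&=\beta\Big(\frac{xP_1}{R^2}-\frac yR-\frac{yP_2}{R^3}\Big).\end{aligned}\tag{5}$$

These are the formulas of Ref. [8], with the exponents of $\mathsf a$ and $\mathsf b$ split into parts even and odd in $y$. We also write $\lambda=\sigma-\psi$.

The horizon is $x=1$, and its equator $R=0$ is singular. Outside the horizon the metric is regular except where $B=0$. With $z=\sqrt{(x-1)/(x+1)}$, this happens exactly when

$$\alpha^2z^2e^{-4\sigma}=1\quad\text{and}\quad\tanh2\tau=y.\tag{6}$$

Consider a photon with energy $E=1$ and angular momentum $L$, and put $\ell=(L-2a)/(2k)$. Its null condition is

$$Xp_x^2+Yp_y^2=\frac{N^2e^{2\Gamma+4\sigma}}{XYA}\Big[XYe^{-4\psi}B^2-4(\ell A-e^{-2\psi}C)^2\Big].$$

The denominator $A$ cancels. To see this, define

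$$U=e^{-2\psi}[(x+1)^2+(x-1)^2\mathsf{ab}]+2\ell n,\qquad V=e^{-2\psi}[(1+y)^2\mathsf a-(1-y)^2\mathsf b]+2\ell m.$$

Expansion of Eq. (4) gives $mU-nV=e^{-2\psi}B$ and $YnU-XmV=2(e^{-2\psi}C-\ell A)$. The square bracket in the null condition is therefore

$$XY(mU-nV)^2-(YnU-XmV)^2=A\,(YU^2-XV^2).\tag{7}$$

Now set $x=\cosh u$ and $y=\sin\chi$, so that $\chi$ is the latitude and $z=\tanh(u/2)$. Let a dot denote the derivative with respect to the Mino-type time $\tilde t$, defined by dividing the affine increment by $g_{uu}=N^2e^{2\Gamma+4\sigma-2\psi}B$. With $p=\dot\chi$, the rays obey

$$\ddot u=\tfrac12W_u,\qquad\ddot\chi=\tfrac12W_\chi,\qquad\dot u^2+p^2=W,\tag{8}$$

$$W=e^{2\Gamma}\Big(\frac{\mathcal P^2}{\sinh^2u}-\frac{\mathcal Q^2}{\cos^2\chi}\Big),\tag{9}$$

where $\mathcal P=Ne^{2\sigma}U$ and $\mathcal Q=Ne^{2\sigma}V$. Explicitly,

$$\begin{aligned}\mathcal P&=N\big\{e^{2\lambda}[(x+1)^2-\alpha^2(x-1)^2e^{-4\sigma}]+4\ell\alpha\cosh2\tau\big\},\\ \mathcal Q&=2N\big\{\ell e^{2\lambda}e^{2\psi}-\alpha e^{-2\psi}[(1+y^2)\cosh2\tau-2y\sinh2\tau+\ell\alpha e^{-2\lambda}]\big\}.\end{aligned}\tag{10}$$

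The function $W$ is even in $\chi$ and stays analytic at the zeros of $B$. A solution of Eq. (8) is a null geodesic as long as it avoids those zeros. The system is reversible, so it also describes rays traced backward from an observer.

On $x=1$, $y\ne0$, Eq. (5) gives $\Gamma=0$, $\lambda=-\beta$ and $\tau=\mp\beta$. Thus $\mathcal P$ has the constant value $\mathcal P_\beta=4N(e^{-2\beta}+\ell\alpha\cosh2\beta)$ there. On $y=\pm1$ we have $\Gamma=\sigma=0$ and $\tau=\mp\psi$, so $\mathcal Q=L$. Hence

$$W=\frac{\mathcal P_\beta^2}{\sinh^2u}-\frac{L^2}{\cos^2\chi}+\widetilde W(x,y),\tag{11}$$

with $\widetilde W$ analytic in $x,y,L,\beta$ except at $R=0$.

At large $x$, $W+L^2/\cos^2\chi=k^2x^2[1+O(1/x)]$, where the bracket is analytic in $1/x$ and $y$. For bounded $L$ and $\beta$ there is therefore a far zone in which $W_u>0$, and every outgoing ray there escapes. We place the observer in this zone and use the values of $(L,p)$ at the observer as coordinates on a bounded part of the screen containing the Kerr shadow. For a distant observer they are Bardeen's coordinates [19], up to constant factors. For an observer on the axis, $L=0$, the image is rotationally symmetric, and $|p|$ is the radial coordinate.

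A screen point is *bright* if its ray escapes, and *captured* if its ray reaches the horizon at $\chi\neq0$. The *edge* $\mathcal E$ is the set of points that are limits both of bright points and of captured points. It lies in the boundary of the shadow however one counts rays that are trapped or hit a singularity.

For $q=0$, Eq. (10) gives $k\mathcal P=r^2+a^2-aL$ and $\mathcal Q=L-a\cos^2\chi$. We recover the Kerr equations

$$p^2=\eta+a^2\sin^2\chi-L^2\tan^2\chi,\qquad \dot r^2=(r^2+a^2-aL)^2-k^2X[\eta+(L-a)^2],\tag{12}$$

with Carter constant $\eta$. We need the following standard facts [19,20]. Let $L$ lie in the interval $(L_-,L_+)$ between the impact parameters of the two circular photon orbits. Then $\mathcal P_h=4N(1+\ell\alpha)$ is positive, and there is a critical value $p_c(L)>0$ with these properties:

- Rays with $\eta<p_c^2$ run between the horizon and infinity without turning.
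- Rays that leave the horizon with $\eta>p_c^2$ turn back and return to it.
- In both cases the elapsed $\tilde t$ is finite, and it diverges as $\eta\to p_c^2$.
- For $\eta>0$ the latitude oscillates about zero, with period and amplitude continuous in $\eta$.

For a point of the Kerr shadow, let $\chi_h(L,p)$ be the latitude at which its ray meets the horizon. The curves $\chi_h=0$ are the lensed images of the equator of the horizon [21,22]. By the facts above, $\chi_h$ changes sign infinitely often along any line $L=\text{const}$ through the interior of the Kerr shadow. The line $L=0$ is such a line for every observer.

## III. Shadow cast by the compact object with quadrupole mass moment

We begin with an observer in the equatorial plane and an arbitrary $q\neq0$. On $\chi=0$ we have $\tau=0$ and $\mathsf a=-\mathsf b$, and the potential factorizes:

$$\mathcal P\pm\mathcal Q\sinh u=\frac{4Ne^{2\sigma}}{1-z^2}(1\mp z\mathsf b)H_\pm,\qquad H_\pm=e^{-2\psi}\frac{1\pm z^3\mathsf b}{1-z^2}+\ell(\mathsf b\pm z).\tag{13}$$

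By Eq. (6), $B$ vanishes on the equator exactly where $|z\mathsf b|=1$. From Eq. (5),

$$\frac{d}{du}\ln|z\mathsf b|=\frac{\sinh^3u-3\beta}{\sinh^4u},\qquad\lim_{u\to\infty}|z\mathsf b|=|\alpha|<1.\tag{14}$$

For $q<0$ there is thus no such point. For $q>0$ we have $|z\mathsf b|\to\infty$ as $u\to0$. There is then exactly one root $u_r$, which is simple and satisfies $\sinh^3u_r<3\beta$. It is a ring singularity, since $f=e^{2\psi}(z^2-\mathsf b^2)/(1-z^2\mathsf b^2)$ diverges there. It is an isolated zero of $B$, because $\partial_y(\tanh2\tau-y)=3\beta/\sinh^3u-1$ does not vanish there.

Equation (13) shows that $W=0$ on the ring for every $L$. A solution of Eq. (8) that reaches the ring has zero velocity there, so by uniqueness it lies in the equatorial plane. Consequently, *only equatorial rays can hit the ring.*

**Theorem 1.** *Let $0<|S|<M^2$ and $q\ne0$, and let the observer be equatorial. For every $L$ outside a countable set, the screen point $(L,0)$ has a neighborhood in which all points with $p\neq0$ are bright. If $q<0$, the points of this neighborhood with $p=0$ are bright too.*

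*Proof.* For $q<0$, both $e^{-2\psi}$ and $\mathsf b$ vanish faster than any power of $u$ as $u\to0$. If $L\ne2a$, then $H_+H_-\sim-\ell^2z^2<0$, so $W(u,0)$ has a zero. For $q>0$ it has the zero $u_r$. Let $u_t$ be its largest zero.

This zero is simple unless two of the factors in Eq. (13) vanish together or one of $H_\pm$ has a multiple zero. The functions $H_+$ and $H_-$ can vanish together only on the ring, since

$$(1+z^3\mathsf b)(\mathsf b-z)-(1-z^3\mathsf b)(\mathsf b+z)=-2z(1-z^2\mathsf b^2).$$

On the ring $\mathsf b\pm z\neq0$, so each of $H_\pm$ vanishes there for only one value of $\ell$. In general $H_\pm\neq0$ where $\mathsf b\pm z=0$. Hence $H_\pm=0$ can be solved for $\ell$ as an analytic function of $u$. Multiple zeros occur only at its critical values, which form a countable set.

For every other $L$, the equatorial solution of Eq. (8) turns at $u_t$ in finite time and returns to the far zone. By continuous dependence, so do all nearby solutions. The only zero of $B$ that they can approach is the ring, and those with $p\neq0$ miss it. ∎

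For $q<0$ this proves the splitting seen in Ref. [8]. For $q>0$, where that work describes the shadow as joined, the junction has zero thickness outside a countable set of $L$. A finite pixel grid can miss the gap on either side of it.

We now turn to small $|q|$ and arbitrary inclination. Below, $o(1)$ refers to $\beta\to0$. The constants in $O$, $\lesssim$, $\gtrsim$ and $\asymp$ are independent of $\beta$, and of $L$ in a compact subset of $(L_-,L_+)$. Put

$$\varepsilon=|\beta|^{1/3},\qquad u_1=\varepsilon^{3/4},\qquad h=\varepsilon^{5/4}.\tag{15}$$

The exponent of $u_1$ is chosen so that rays outside $u_1$ are close to Kerr rays, while the quadrupole dominates the transverse force near the equator inside $u_1$.

**Lemma 1.** *(a) Given $\delta>0$ and a bound on $p^2+L^2/\cos^2\chi$, there is $u_0>0$ such that, for small $\beta$, every ingoing ray with $u\le u_0$ and $|\chi|\ge\delta$ that obeys the bound is captured.*

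*(b) Take a compact family of Kerr rays, each running from the observer or the horizon to the horizon or the far zone, with $|\chi|<1$ at each end on the horizon. Replace the horizon by the surface $u=u_1$, and change the initial $(\chi,p)$ by $o(1)$. The corresponding Manko–Novikov rays stay in $u>u_1$ between their ends. Their final angular data converge uniformly to the Kerr values.*

*Proof.* (a) In $|\chi|\geq\delta/2$, Eq. (11) shows that the time derivative of $p^2+L^2/\cos^2\chi$ is $p\,\partial_\chi\widetilde W=O(|p|)$. It also gives $\dot u^2=\mathcal P_\beta^2/\sinh^2u+O(1)$. The ray therefore reaches $u=0$ in time $O(u_0^2)$, and its latitude changes by $O(u_0^2)$.

(b) Fix a small $u_0$ and consider $u_1\le u\le u_0$, $|\chi|\le1$. There $R\ge u$, $x-1=O(R^2)$ and $y=O(R)$. Equation (5) gives

$$\psi,\sigma=O(|\beta|R^{-3}),\qquad\tau=O(|\beta|R^{-2}),\qquad\lambda=O(|\beta|R^{-1}),\qquad\Gamma=O(\beta^2R^{-6}),$$

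and each derivative costs a factor $1/R$. Substitution in Eqs. (9) and (10) yields

$$W\asymp u^{-2},\qquad|W_\chi|\lesssim1+|\beta|u^{-4}+\beta^2u^{-9},\qquad|\nabla^2W|\lesssim u^{-4},\tag{16}$$

where $\nabla^2W$ is the Hessian in $(u,\chi)$. For bounded $p$ we have $d\tilde t\asymp u\,|du|$. Across this region, $\chi$ and $p$ therefore change by

$$O\big(u_0^2+|\beta|u_1^{-2}+\beta^2u_1^{-7}\big)=O\big(u_0^2+|\beta|^{1/4}\big).$$

For Kerr rays the change over $0\le u\le u_0$ is $O(u_0^2)$. In $u\geq u_0$ the geodesic flow depends smoothly on $\beta$, including at the axis. The Kerr flow (12) is regular up to the horizon. Letting first $\beta\to0$ and then $u_0\to0$ proves the claim. ∎

Inside $u_1$ the geometry is not close to Kerr. From now on $L$ stays away from $2a$. Define

$$v=\frac{\varepsilon^3}{u^3},\qquad s=\frac\chi u,\qquad T=ue^{2|\psi|},\qquad Z_0=\begin{cases}2N\ell,&q<0,\\-\alpha\mathcal P_h/2,&q>0.\end{cases}$$

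Then $Z_0\neq0$. Put $K=2\mathcal P_h/|Z_0|$. The function $ue^v$ decreases on $(0,\varepsilon]$, so $ue^v=K$ has one root $u_*$ there. Its value $v_*=\varepsilon^3/u_*^3$ satisfies $v_*\sim\ln(1/\varepsilon)$. We work in the box

$$\mathcal B=\{u_*\le u\le u_1,\ |\chi|\le2h\}.$$

In $\mathcal B$, $(u+|s|)v^j\to0$ uniformly for every fixed $j\geq0$.

**Lemma 2.** *For small $\beta\neq0$, $W<0$ on the side $u=u_*$ of $\mathcal B$. On the part of $\mathcal B$ where $W\ge0$, we have $W_\chi=2\kappa\chi$ with $\kappa>0$, and*

$$W\asymp u^{-2},\qquad\kappa\gtrsim\varepsilon^6u^{-10},\qquad|\nabla^2W|\lesssim u^{-4}\qquad\text{for }u\ge\varepsilon,\tag{17}$$

$$W_u\gtrsim e^{-v^2},\qquad|\nabla^2W|\lesssim\frac{v^2}{u}W_u\qquad\text{for }u\le\varepsilon.\tag{18}$$

*Proof.* The ratios $R/u$, $y/u$ and $xy/R$ are analytic in $(u,s)$ near the origin. Equation (5) thus takes the form

$$|\psi|=vf_1,\qquad\Gamma=v^2f_2,\qquad\lambda=\pm u^2vf_3,\qquad\tau=\pm v\chi f_4.\tag{19}$$

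Here $\pm$ is the sign of $q$, and $\psi$ has the opposite sign. The $f_j$ are analytic in $(u,s^2)$ and independent of $\beta$. At $u=0$,

$$f_1=\frac{1-2s^2}{2(1+s^2)^{5/2}}=\frac12-\frac94s^2+\dots,\qquad f_2=-\frac38\,\frac{1-12s^2+12s^4}{(1+s^2)^6}=-\frac38+\frac{27}4s^2+\dots,$$

and $f_4=\frac32+O(s^2)$. In particular $T=ue^v(1+o(1))$, so $u\le T\le2K$ in $\mathcal B$.

Write $W=\Omega F$, with

$$\Omega=\frac{e^{2\Gamma}}{\sinh^2u},\qquad F=\mathcal P^2-Z^2,\qquad Z=\frac{\mathcal Q\sinh u}{\cos\chi}=Z_1T+Z_2\frac{u^2}T.$$

The last expression separates the terms of $\mathcal Q$ in Eq. (10) that contain $e^{2|\psi|}$ and $e^{-2|\psi|}$. The only possibly large exponential in $\mathcal P$ appears as $(x-1)^2e^{-4\sigma}=O(u^2T^2)$.

By Eq. (19), $\mathcal P-\mathcal P_h$, $Z_1-Z_0$ and the difference of $Z_2$ from its limit are all $O(u^2(1+v^2))$. This bound survives one or two applications of $u\partial_u$ and $u\partial_\chi$. For $D=\partial/\partial(s^2)$ at fixed $u$, we likewise have

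$$DZ_j=O\big(u^2(1+v^2)\big),\qquad D\mathcal P=O\big(u^2(v+v^2)\big).$$

At $u=u_*$ we get $|Z|\to|Z_0|K=2\mathcal P_h$, so $F<0$ there.

Now suppose $F\geq0$, and set $G=v^2F+vT^2$. Since $F+Z^2=\mathcal P^2$ and $|Z|\lesssim T$, we have $F+T^2\gtrsim1$. Thus $G\gtrsim v$ for $v\ge1$. For $v\le1$ we have $T\asymp u$, $F\asymp1$ and $G\gtrsim v^2$. It follows that

$$u^2(v+v^2+T^2)=o(G).\tag{20}$$

Indeed, for $v\geq1$ the left side is $o(1)$, and for $v\le1$ we use $u^2/v=u^5/\varepsilon^3\le\varepsilon^{3/4}$.

Equation (19) gives $D\ln\Omega=(\frac{27}2+o(1))v^2$ and $D(T^2)=-(9+o(1))vT^2$. Therefore

$$\frac{DW}\Omega=\big(\tfrac{27}2+o(1)\big)v^2F+(9+o(1))Z_0^2vT^2+O\big(u^2(v+v^2+T^2)\big)\gtrsim G.$$

Since $\kappa=DW/u^2$, we conclude that $\kappa>0$. For $v\le1$ we have $\Omega\asymp u^{-2}$, and Eq. (17) follows from the estimates above.

For $v\ge1$, differentiation at fixed $\chi$ gives

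$$u\partial_u\ln\Omega=\big(\tfrac92+o(1)\big)v^2-2\ge2v^2,\qquad u\partial_uT^2=\big[2-(6+o(1))v\big]T^2\le-3vT^2.$$

Hence

$$\frac{uW_u}{\Omega}\ge2v^2F+3Z_1^2vT^2-o(1)\gtrsim G.$$

Each scaled derivative of $\Omega$ costs a factor $O(v^2)$, and each one of $T$ costs $O(v)$. Thus

$$\frac{u^2|\nabla^2W|}{\Omega}\lesssim v^4F+v^3T^2+u^2v^4\lesssim v^2G.$$

Together with $\Omega\gtrsim e^{-v^2}$, these give Eq. (18). ∎

The only possible zero of $B$ in the box is the ring. The first condition in Eq. (6) forces $T\gtrsim1$, and hence $v\to\infty$. Then $\tanh2\tau=(\pm3+o(1))v\chi$ can equal $\sin\chi$ only at $\chi=0$. In the regions used in Lemma 1, $\sigma=o(1)$ and the first condition fails. All non-equatorial rays constructed below are therefore regular null geodesics.

Fix $\delta\in(0,1/5)$ and $\Pi>0$, and define the window of ingoing rays

$$\mathcal I=\{u=u_1,\ \dot u<0,\ |\chi|\le\delta,\ |p|\le\Pi\}.$$

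A *crossing* is a continuous path in $\mathcal I$ joining its sides $\chi=-\delta$ and $\chi=\delta$. By Lemma 1(a), the endpoints of a crossing are captured. The next lemma says that a piece of every crossing is reflected into a wide fan.

**Lemma 3.** *For small $\beta\neq0$, every crossing has a subpath, lying in $|\chi|\le h$, whose rays stay in $\mathcal B$ until they return to $u=u_1$. The return data vary continuously along the subpath and satisfy $|\chi|<h$. The returning value of $p$ runs between $-2\Pi$ and $2\Pi$.*

*Proof.* Take a subpath in $|\chi|\le h$ that joins $\chi=-h$ to $\chi=h$. Follow each of its rays until it reaches the boundary of the set

$$\mathcal N=\{(u,\chi)\in\mathcal B,\ |p|\le2\Pi\}.$$

The ray cannot reach $u=u_*$. In $u\ge\varepsilon$ we have $|\dot u|\asymp1/u$, and in $u\le\varepsilon$ the acceleration $\ddot u$ has a positive lower bound. The ray therefore exits in finite time.

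By Lemma 2,

$$\frac d{d\tilde t}(\chi p)=p^2+\kappa\chi^2\ge0,\qquad\frac d{d\tilde t}\chi^2=2\chi p,\qquad\frac d{d\tilde t}p^2=2\kappa\chi p.$$

If $|\chi|$ reaches $2h$ or $|p|$ reaches $2\Pi$, then $\chi p$ has become positive, and it stays positive. Such an exit is transverse. So is a return through $u=u_1$. The exit point consequently depends continuously on the initial point. It belongs to at least one of three closed sets:

- the upper exit set, where $\chi,p\ge0$ and either $\chi=2h$ or $p=2\Pi$;
- the lower exit set, which is the reflection of the upper one and is disjoint from it;
- the return set, where $u=u_1$ and $\dot u>0$.

We claim that a ray with $|\chi|\ge h$ at $u=u_1$ cannot traverse $\varepsilon\le u\le u_1$ within $\mathcal N$, in either direction. The traversal would take time $O(u_1^2)=o(h)$, so $\chi$ would keep its sign and satisfy $|\chi|\ge h/2$. Equation (17) would then give

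$$|\Delta p|=\int\kappa|\chi|\,d\tilde t\gtrsim h\int_\varepsilon^{2\varepsilon}\varepsilon^6u^{-9}\,du\gtrsim\varepsilon^{-3/4}.$$

This exceeds $4\Pi$ for small $\beta$, which proves the claim.

It follows that the rays starting at $\chi=h$ and $\chi=-h$ leave through the upper and lower sets, respectively. It also follows that every returning ray has $|\chi|<h$ on return.

Orient the path from $\chi=-h$ to $\chi=h$. Take the first parameter value with an upper exit, and the last preceding value with a lower exit. All rays between them return. Since the return set is closed, the two end rays return as well. They have $|\chi|<h$, so their momenta are $-2\Pi$ and $2\Pi$. ∎

We now let the photon shell send part of this fan back. Fix a screen point $(L_0,p_0)$, with $L_0\in(L_-,L_+)$ and $L_0\neq2a$, at which $\chi_h$ changes sign along the line $L=L_0$. Such points exist for every observer. Let $\mathcal U$ be any neighborhood of this point.

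Consider the Kerr rays that leave the horizon at $\chi=0$ with $p>p_c$. As $p\downarrow p_c$, their travel time diverges while their polar period stays bounded. The latitude at which they return therefore oscillates infinitely often, with amplitude bounded away from zero. For small enough $\delta$ we can thus choose:

- two disjoint compact intervals $J_1,J_2\subset(p_c,\infty)$, on each of which the return latitude sweeps exactly $[-3\delta,3\delta]$ from one end to the other;
- a segment of the line $L=L_0$ inside $\mathcal U$ on which $\chi_h$ does the same.

Keep these intervals of $p$ fixed. For $L$ in a small compact interval $\mathcal L$ around $L_0$, the latitudes stay within $\pm4\delta$, and their endpoint values lie beyond $\pm2\delta$. Choose $\Pi$ larger than $1+|p|$ along all these Kerr rays.

Let $\mathcal K_i\subset\mathcal I$ consist of the points with $|\chi|\le h$ whose rays leave $\mathcal N$ through the return set with $p\in J_i$ and next meet $u=u_1$ in $\mathcal I$. The sets $\mathcal K_1$ and $\mathcal K_2$ are compact and disjoint. The first-return map

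$$\Phi:\mathcal K_1\cup\mathcal K_2\to\mathcal I$$

is injective. By transversality it extends smoothly to a neighborhood of its domain.

For small $\beta\ne0$, Lemmas 1 and 3 now give the key property:

> **(P)** Every crossing contains a bright ray. It also contains, for each $i=1,2$, a subpath in $\mathcal K_i$ whose image under $\Phi$ is a crossing.

For the first statement, take a reflected ray with $p=p_c/2$. Its Kerr counterpart escapes, so it does too. For the second, take a subpath on which the reflected $p$ runs through $J_i$. By Lemma 1(b), its rays come back to $u=u_1$ with $|p|<\Pi$, and with latitudes running between values beyond $-\delta$ and beyond $\delta$. A further subpath gives a crossing.

In the same way, for each $L\in\mathcal L$ a piece of the chosen screen segment is mapped smoothly onto a crossing.

**Theorem 2.** *Let $0<|S|<M^2$, and let the observer have any inclination. With $\mathcal U$ and $\mathcal L$ as above, there is $q_0>0$ such that the following hold for $0<|q|<q_0$ and $L\in\mathcal L$. (On the axis, only $L=0$ occurs on the screen.)*

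*(i) The map $\Phi$ has a compact invariant set on which it is semiconjugate to the full shift on two symbols.*

*(ii) Every constant of motion of Eq. (8) that is real analytic near $\mathcal I$ is constant on $\mathcal I$. In particular, there is no analytic Carter-like constant.*

*(iii) Inside $\mathcal U$, the screen line with angular momentum $L$ contains infinitely many bright intervals separated by captured points. It also contains uncountably many points of $\mathcal E$.*

*Proof.* (i) By repeated use of (P), every finite word in $\{1,2\}$ is the itinerary of an orbit segment through $\mathcal K_1$ and $\mathcal K_2$. Compactness gives an orbit for every bi-infinite sequence. The itinerary map is continuous because the two sets are disjoint and compact.

(ii) That horseshoes obstruct analytic integrals is a classical principle [23]. We give a direct argument that needs no hyperbolicity.

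Let $I$ be such a constant of motion. It has finite total variation along the straight crossing $p=0$. That crossing contains $2^j$ disjoint subpaths which $\Phi^j$ maps to crossings. On one of these images, the oscillation of $I$ is at most $2^{-j}$ times that total variation. A Hausdorff limit of these crossings is a compact connected set, joining the two sides of $\mathcal I$, on which $I$ has a constant value $I_0$.

The set $\{I=I_0\}\cap\mathcal I$ is compact and semianalytic. Such sets are triangulable [24], so their components are arcwise connected. The level set therefore contains a crossing that is an injective path. By (P) and the injectivity of $\Phi$, it contains $2^j$ pairwise disjoint crossings for every $j$. Thus $I-I_0$ has infinitely many zeros on each segment $\chi=\text{const}$ of $\mathcal I$, and it vanishes identically.

(iii) Repeated use of (P) gives a binary tree of nested closed intervals on the screen line. The $2^j$ intervals at level $j$ are disjoint. Each has captured endpoints and contains a bright point. Since the bright set is open, this gives infinitely many bright intervals.

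For $\mathbf i\in\{1,2\}^{\mathbb N}$, the intersection of the corresponding nested intervals is a point or a closed interval. Its rays return forever, so none of them is bright. The bright points in the nested intervals must therefore accumulate at one of its endpoints, which we call $e_{\mathbf i}$. That endpoint is also a limit of captured endpoints, so $e_{\mathbf i}\in\mathcal E$. Different sequences give different points. ∎

For an observer on the axis, each bright interval in (iii) is a bright ring. There are therefore infinitely many concentric rings inside the dark disc. This is the small-$q$ counterpart of the rings seen at $|q|=2$ in Ref. [8].

The location of the structure is also determined. By Lemma 1(a) and continuous dependence, any compact set of Kerr-captured directions with $\chi_h\neq0$ stays captured for small $q$. Any compact set of Kerr-bright directions stays bright. As $q\to0$, the edge thus concentrates on the Kerr critical curve and on the lensed images of the equator of the horizon.

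## IV. Fractal dimension of the shadow

Reference [8] characterizes multiple shadows by a thickness parameter, the accumulated dark length along a scan line. Each bright interval produces a plateau in this function. Theorem 2 gives infinitely many plateaus along the lines $L=\text{const}$.

A parameter that does not depend on the screen coordinates is the Hausdorff dimension $\dim_H\mathcal E$, which equals 1 for Kerr. To bound it from below, we need an upper bound on how fast $\Phi$ separates rays.

**Lemma 4.** *On $\mathcal K_1\cup\mathcal K_2$, the derivative of the return map satisfies $\|d\Phi\|\le\exp[O(\ln^2\varepsilon)]$.*

*Proof.* A variation $\xi=(\delta u,\delta\chi)$ obeys $\ddot\xi=\frac12(\nabla^2W)\xi$. For any positive Lipschitz weight $w(\tilde t)$, the logarithm of $w|\xi|+|\dot\xi|$ increases by at most

$$\int\Big(w+\frac{|\nabla^2W|}w+\frac{|\dot w|}w\Big)d\tilde t.\tag{21}$$

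The part of the orbit in $u\geq u_0$ contributes $O(1)$.

In $\varepsilon\le u\le u_0$, take $w=u^{-2}$. Equations (16) and (17), with $d\tilde t\asymp u\,|du|$, bound the integral by a constant times $\int du/u=O(|\ln\varepsilon|)$.

In $u\le\varepsilon$, take

$$w=\frac{v^2}u(|\dot u|+\nu),\qquad\nu=e^{-2v_*^2}.$$

By Eq. (18), $\ddot u>0$, and the integrand is at most a constant times

$$\frac{v^2|\dot u|}u+\frac{\ddot u}{|\dot u|+\nu}+\frac{\nu v^2}u.$$

The first term integrates to at most $2\int_{u_*}^\varepsilon v^2\,du/u\le v_*^2/3$.

Since $|\dot u|\le\sqrt W\lesssim1/u_*\asymp e^{v_*}$, the second term integrates to at most $2\ln(1+\max|\dot u|/\nu)=O(v_*^2)$.

The time spent in $u\le\varepsilon$ is at most $2\max|\dot u|/\min\ddot u\lesssim e^{v_*+v_*^2}$. The third term therefore contributes $O(v_*^2e^{2v_*-v_*^2})=o(1)$.

Changing weights at the junctions and projecting onto the section $u=u_1$ cost only powers of $1/\varepsilon$. Since $v_*\sim\ln(1/\varepsilon)$, the lemma follows. ∎

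**Theorem 3.** *Let $0<|S|<M^2$, let the observer have any inclination, and let $\mathcal U$ be as in Theorem 2. There are $c>0$ and $q_0>0$ such that*

$$\dim_H(\mathcal E\cap\mathcal U)\ \ge\ 1+\frac{c}{\ln^2|q|}\qquad\text{for all }0<|q|<q_0.\tag{22}$$

*Proof.* Fix $q$ and $L\in\mathcal L$, and let $\Lambda=2+2\sup\|d\Phi\|$. By compactness there is $d_0>0$, smaller than the distance between $\mathcal K_1$ and $\mathcal K_2$, such that $\Phi$ expands distances below $d_0$ by at most a factor $\Lambda$.

Suppose two sequences $\mathbf i,\mathbf i'$ first differ at place $j$. The corresponding orbits are then at least $d_0$ apart at some step up to $j$. The map from the screen segment to $\mathcal I$ is Lipschitz, so

$$|e_{\mathbf i}-e_{\mathbf i'}|\ge d_1\Lambda^{-j},$$

with $d_1>0$ independent of the sequences. Hence the map

$$e_{\mathbf i}\mapsto\sum_{j\geq1}(i_j-1)2^{-j}$$

is Hölder continuous with exponent $d=\ln2/\ln\Lambda$, and its image is $[0,1]$. A Hölder map with exponent $d$ multiplies Hausdorff dimension by at most $1/d$ [25]. The points $e_{\mathbf i}$ therefore form a set of dimension at least $d$. By Lemma 4, $d\ge c/\ln^2|q|$ uniformly for $L\in\mathcal L$.

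Marstrand's slicing theorem [25] states that a planar set has dimension at least $1+d$ if its vertical sections over an interval all have dimension at least $d$. This proves Eq. (22) for an observer off the axis. On the axis, $\mathcal E\cap\mathcal U$ contains a product of such a set of radii with an arc, and the same bound follows. ∎

The excess dimension therefore cannot vanish as fast as any positive power of $|q|$. This is so although the metric converges smoothly to Kerr on every compact set outside the horizon, with corrections of order $q$.

## V. Summary

We have shown analytically that the shadow of the rotating Manko–Novikov object is fractal for arbitrarily small quadrupole deviations of either sign. This holds for every spin $0<|S|<M^2$ and every inclination. A thin region near the singular equator reflects light into a wide fan, and the photon shell returns part of that fan to the same region. The resulting horseshoe excludes an analytic Carter-like constant and creates infinitely many bright gaps near the lensed images of the equator of the horizon. It also gives the edge of the shadow a dimension of at least $1+c/\ln^2|q|$. Separately, for every $q\neq0$, an equatorial observer sees a bright gap along the equatorial line, including the case $q>0$.

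The constants $q_0$ and $c$ depend on the spin, the observer and the chosen part of the screen, and we have not computed them. The particular values of $q$ used in Ref. [8] are covered by Theorem 1, but not necessarily by Theorems 2 and 3. We give no upper bound on the dimension, and we do not treat $S=0$ or the broken Einstein ring reported in Ref. [8].

The mechanism uses the vacuum geometry at $u\lesssim|q|^{1/3}$, close to the singularities, where closed timelike curves can occur. It would be absent for a body whose opaque surface covers that region. The gaps may also be extremely narrow, and we make no claim that they can be resolved observationally.

## References

[1] B. P. Abbott et al., Phys. Rev. Lett. **116**, 061102 (2016).

[2] Event Horizon Telescope Collaboration, Astrophys. J. Lett. **875**, L1 (2019).

[3] V. S. Manko and I. D. Novikov, Class. Quantum Grav. **9**, 2477 (1992).

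[4] J. R. Gair, C. Li and I. Mandel, Phys. Rev. D **77**, 024035 (2008), arXiv:0708.0628.

[5] J. Brink, Phys. Rev. D **78**, 102002 (2008), arXiv:0807.1179.

[6] G. Contopoulos, M. Harsoula and G. Lukes-Gerakopoulos, *Periodic orbits and escapes in dynamical systems*, arXiv:1203.1010.

[7] A. J. Maciejewski, M. Przybylska and T. Stachowiak, Phys. Rev. D **88**, 064003 (2013), arXiv:1302.4234.

[8] M. Wang, S. Chen and J. Jing, *Chaotic shadow of a non-Kerr rotating compact object with quadrupole mass moment*, arXiv:1801.02118.

[9] S. Staelens, D. R. Mayerson, F. Bacchini, B. Ripperda and L. Küchler, *Black hole photon rings beyond general relativity*, arXiv:2303.02111.

[10] K. Kostaros and G. Pappas, Class. Quantum Grav. **39**, 134001 (2022).

[11] R. Berens, P. Galison, T. Gravely, A. Lupsasca and L. C. Stein, *Chaos and fractals of the black hole photon ring*, arXiv:2603.08790.

[12] U. Yurtsever, *Geometry of chaos in the two-center problem in general relativity*, arXiv:gr-qc/9412031.

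[13] J. O. Shipley and S. R. Dolan, Class. Quantum Grav. **33**, 175001 (2016), arXiv:1603.04469.

[14] H.-P. Yan, X.-Q. Li and X.-J. Yue, *Deviations from Kerr: Critical curves and photon-ring critical parameters for general observer inclinations*, arXiv:2611.12050.

[15] T. Ważewski, Ann. Soc. Polon. Math. **20**, 279 (1947).

[16] J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001).

[17] D. Papini and F. Zanolin, Fixed Point Theory Appl. **2004**, 113 (2004).

[18] S. V. Bolotin and R. S. MacKay, Celest. Mech. Dyn. Astron. **77**, 49 (2000).

[19] J. M. Bardeen, in *Black Holes*, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, New York, 1973).

[20] S. E. Gralla and A. Lupsasca, Phys. Rev. D **101**, 044031 (2020); **101**, 044032 (2020).

[21] V. I. Dokuchaev and N. O. Nazarova, *Event horizon image within black hole shadow*, arXiv:1804.08030.

[22] A. Chael, M. D. Johnson and A. Lupsasca, Astrophys. J. **918**, 6 (2021), arXiv:2106.00683.

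[23] J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, Princeton, 1973).

[24] S. Łojasiewicz, Ann. Scuola Norm. Sup. Pisa **18**, 449 (1964).

[25] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 2nd ed. (Wiley, Chichester, 2003), Chaps. 2 and 7.
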